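\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Gradient flow and mass generation for gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we construct a gauge invariant mass term for the
four-dimensional Euclidean Yang--Mills field by integrating the
Yang--Mills action along its gradient flow. We prove, to all orders of
perturbation theory, that the massive theory is made finite by the
renormalization constants of the massless one. No new coupling appears,
and the ratio of the mass to the coupling constant is not renormalized.
We also prove that the Green functions are infrared finite and that
radiative corrections do not restore the massless pole of the gauge
field.
\end{abstract}

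\section{Introduction}

In papers \cite{S1,S2} Sevostyanov gave a mass to the Yang--Mills field
by means of the nonlocal gauge invariant term $m^2F(D^2)^{-1}F$, made
local with the help of auxiliary fields. In \cite{S2} he found that at
one loop the mass $m$ and the coupling constant $g$ are renormalized by
the same factor, and he gave a BRST argument for renormalizability.

The two parameters $g$ and $m$ do not suffice to renormalize that theory.
The counterterms of \cite{S2} include a mass $M$ for the auxiliary tensor
field. It turns the inverse transverse propagator into
$p^2+m^2p^2/(p^2+M^2)$ and so brings back the massless pole. Capri et
al.\ \cite{C1,C2}, who introduced the same operator independently, showed
that their local form of it also requires quartic couplings of the
auxiliary fields. The anomalous dimension of the mass is known to three
loops \cite{FG}. From two loops on it depends on these couplings and is
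not proportional to the beta function. The other well studied gauge
invariant mass term, the minimum of $\int A^2$ on the gauge orbit, is
renormalizable when written in terms of a constrained Stueckelberg field
\cite{C3}. Its anomalous dimension is that of $A^2$ in the Landau gauge,
and involves the anomalous dimension of the gauge field in that gauge.

In this paper we keep the quadratic part of the operator of \cite{S2} and
change its nonabelian completion. We write $(D^2)^{-1}$ as an integral
over proper time and let the connection evolve together with its
curvature. We prove that the resulting theory is renormalizable with the
parameters $g$ and $m$ alone, that it needs no renormalization constant
beyond those of the massless Yang--Mills field, and that the one-loop
relation of \cite{S2} holds in it to all orders. We also prove infrared
finiteness and the absence of a massless pole to all orders. The precise
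statements are (I)--(III) in the next section. They concern Euclidean
perturbation theory. We make no claim about unitarity or about a
nonperturbative mass gap.

\section{Preliminaries}\label{prel}

The gauge group $G$ is compact and simple. Its structure constants in an
orthonormal basis of the Lie algebra $\mathfrak g$ satisfy
$f^{acd}f^{bcd}=C_A\delta^{ab}$. All fields are $\mathfrak g$-valued and
live on Euclidean space of dimension $d=4-\eps$. We write $(\cdot,\cdot)$
for the $L^2$ scalar product, $\Delta=\partial_\mu\partial_\mu$,
$\partial A=\partial_\mu A_\mu$, $P^L=p_\mu p_\nu/p^2$ and $P^T=1-P^L$.
For a connection $B$ we put $D_\mu=\partial_\mu+g[B_\mu,\cdot\,]$ and
\[
F_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu+g[B_\mu,B_\nu],\qquad
S_g(B)=\tfrac14(F_{\mu\nu},F_{\mu\nu}).
\]
The value of $S_g$ at $g=0$ is denoted by $S_{lin}$.

The gradient flow \cite{NN,L} is the equation
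\begin{gather}
\partial_tB_\mu=D_\nu F_{\nu\mu}+D_\mu\partial B=\Delta B_\mu+N_\mu(B),
\label{flow}\\
N_\mu(B)=2g[B_\nu,\partial_\nu B_\mu]-g[B_\nu,\partial_\mu B_\nu]
+g^2[B_\nu,[B_\nu,B_\mu]].\nonumber
\end{gather}
We solve it as a power series in $g$. The variation
$\delta B_t=D\lambda_t$ maps solutions to solutions whenever
$\partial_t\lambda=D_\mu\partial_\mu\lambda$, and $\lambda_0$ is
arbitrary. Hence $S_g(B_t)$ is, for every $t$, a gauge invariant
functional of the initial value. Our mass term is
\begin{equation}\label{W}
W_g(A)=2\int_0^\infty S_g(B_t)\,dt,\qquad B_0=A.
\end{equation}
At $g=0$ we have $B_t=e^{t\Delta}A$, so that
$W_g(A)=\frac12(A,P^TA)+O(g)$.

The relation to \cite{S2} is seen from the equation for the curvature,
\begin{equation}\label{curv}
\partial_tF_{\mu\nu}=D^2F_{\mu\nu}+2g[F_{\mu\sigma},F_{\sigma\nu}]
+g[F_{\mu\nu},\partial B].
\end{equation}
If one drops the commutators and freezes $D$ at $t=0$, then (\ref{W})
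becomes $\frac14(F_{\mu\nu},(-D^2)^{-1}F_{\mu\nu})$, the Euclidean form
of the operator used there.

The total action that we study is
\begin{equation}\label{act}
S=S_{g_0}(A_0)+m_0^2W_{g_0}(A_0)+\tfrac12(\partial A,Q\,\partial A)
+\widetilde Z(\partial_\mu\bar c,\partial_\mu c+g_0[A_{0\mu},c]),
\end{equation}
where
\begin{equation}\label{bare}
A_0=Z_A^{1/2}A,\qquad g_0=\mu^{\eps/2}Z_g\,g,\qquad m_0=Z_g\,m
\end{equation}
and $Q=\xi^{-1}+\rho m^2(-\Delta)^{-1}$. The gauge parameters $\xi\geq0$
and $\rho>0$ are arbitrary. For $\rho=1$ this is the gauge fixing of
\cite{S2}, and $\xi=0$ means the Landau gauge. The constants $Z_A$,
$\widetilde Z$, $Z_g$ are the minimal subtraction constants of the
\emph{massless} Yang--Mills theory. Their coefficients are polynomials in
$\xi$.

We put $\mu=1$ and $z=Z_gZ_A^{1/2}$. Since $g^2W_g(A)=W_1(gA)$, formulas
(\ref{bare}) give
\[
m_0^2W_{g_0}(A_0)=m^2W_g(zA).
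\]
From now on $B_t$ denotes the solution of (\ref{flow}) with $B_0=zA$, and
$b_t=e^{t\Delta}A$. An \emph{observable} is either one of the fields $A$,
$c$, $\partial_\mu\bar c$ smeared with a test function, or a local
polynomial in $B_t$, $b_t$ and their derivatives at some time $t>0$,
smeared or taken at a point. A \emph{Green function} is the expectation
value of a product of observables. We call a function of $\eps$
\emph{regular} if it is holomorphic at $\eps=0$.

We shall use two known theorems. Both refer to action (\ref{act}) with
$m=0$ and hold at every order in $g$.
\begin{itemize}
\item[(a)] The Green functions of $A$, $c$, $\bar c$ are regular
(\cite{HV}; \cite{Col}, Ch.~12).
\item[(b)] The Green functions of the field $B_t$, $t>0$, are regular
(L\"uscher and Weisz \cite{LW}; another proof is given in \cite{HMS}).
\end{itemize}
Theorem (b) does not settle the massive case. The integral (\ref{W})
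extends down to $t=0$, it is inserted any number of times, and its
quadratic part has to be summed into the propagator.

Our purpose is to prove the following statements for $m>0$, at every
order in $g$.
\begin{itemize}
\item[(I)] \emph{All Green functions of action (\ref{act}) are free of
ultraviolet and infrared divergences. They are regular, and at $\eps=0$
they are tempered distributions.}
\item[(II)] \emph{The ratio $m/g$ is renormalization group invariant.
Thus $\mu\,d\ln m/d\mu=\beta(g)/g$, where $\beta$ is the beta function of
the massless theory.}
\item[(III)] \emph{Let $\mathcal D$ be the full propagator of $A$. For
every $\delta>0$, as $t\to\infty$,}
\begin{equation}\label{decay}
\int d^4p\;e^{-2tp^2}\mathcal D^{aa}_{\mu\mu}(p)=O(t^{-2+\delta}),\qquad
\langle F^a_{\mu\nu}F^a_{\mu\nu}(B_t)\rangle=O(t^{-3+\delta}).
\end{equation}
\end{itemize}
A pole $1/p^2$ in $\mathcal D$ would contribute a multiple of $t^{-1}$ to
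the first expression, so it is excluded. The second estimate is the gauge
invariant counterpart of the first, the massless behaviour being
$t^{-2}$.

\section{Feynman diagram technique}\label{diag}

The free propagator of the gauge field for action (\ref{act}) is
\begin{gather}
C=\frac{P^T}{p^2+m^2}+\frac{\xi P^L}{p^2+\xi\rho m^2}
=\int_0^\infty\dot C_\alpha\,d\alpha,\nonumber\\
\dot C_\alpha=e^{-\alpha p^2}\Big\{\delta_{\mu\nu}e^{-\alpha m^2}
+p_\mu p_\nu\int_0^\alpha\big(\xi e^{-\alpha'\xi\rho m^2}
-e^{-\alpha'm^2}\big)d\alpha'\Big\}.\label{Cdot}
\end{gather}
For the ghosts we use the same notation, with
$\dot C_\alpha=e^{-\alpha p^2}$. The antighost enters the interaction
only through $\psi_\mu=\partial_\mu\bar c$. We therefore take
$\varphi=(A,c,\psi)$ as the basic fields, and the line joining $c$ to
$\psi_\mu$ carries an extra factor $\pm ip_\mu$.

Put $\BB=(B,b)$. The perturbation of the free action is
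\begin{equation}\label{pert}
U(\varphi)+\int_0^\infty H(\BB_t)\,dt,\qquad
H(\BB)=2m^2\big(S_g(B)-S_{lin}(b)\big),
\end{equation}
where $U$ is the local interaction of the massless theory, with its
counterterms. Iteration of
\[
B_t=e^{t\Delta}zA+\int_0^te^{(t-t')\Delta}N(B_{t'})\,dt'
\]
expresses $B_t$ as a sum over trees, as in \cite{LW}. A diagram thus
consists of ordinary lines $C$, flow lines $e^{-(t-t')p^2}$ with $t>t'$,
vertices $U$ at time zero, and vertices $N$ and $H$ whose times are
integrated over. As a functional of $A$ we have $H=O(g)$, so only
finitely many diagrams are needed at each order in $g$.

We introduce an infrared cutoff $\tau$ by restricting all parameters
$\alpha$ and all times to $[0,\tau]$, and write
$C_\tau=\int_0^\tau\dot C_\alpha d\alpha$. As usual in dimensional
regularization, a Green function is first computed for $\re d$ large and
negative and continued in $d$. The infrared cutoff is removed afterwards,
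by letting $\tau\to\infty$.

It is convenient to collect the connected diagrams in an effective
interaction $V_\tau$. Let $K$ be a source for the pair $\BB_\tau$, and
let $\mathcal L(C)=\frac12(\frac{\delta}{\delta\varphi},
C\frac{\delta}{\delta\varphi})$, so that $e^{\mathcal L(C)}$ performs the
Wick contractions. We define
\begin{equation}\label{V}
e^{-V_\tau(\varphi,K)}=e^{\mathcal L(C_\tau)}
\exp\Big\{-U-\int_0^\tau H(\BB_t)\,dt+(K,\BB_\tau)\Big\}
\end{equation}
and discard the vacuum diagrams. When (\ref{V}) is differentiated in
$\tau$, each factor $\BB_\tau$ can be replaced by $\delta/\delta K$,
which commutes with $\mathcal L$. This gives
\begin{equation}\label{RG}
\partial_\tau e^{-V_\tau}=\Big\{\mathcal L(\dot C_\tau)
+(K,\Delta\BB+N(\BB))-H(\BB)\Big\}_{\BB=\delta/\delta K}\;e^{-V_\tau},
\end{equation}
where $N(\BB)=(N(B),0)$ and $K$ stands to the left of the derivatives.

We expand $V_\tau$ in $\varphi$, in $K$, in $g$ and in the number of
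vertices $H$. The coefficients, in momentum space and without the overall
delta function, will be called \emph{kernels}. We write $v(\tau,p,q)$,
where $p$ stands for the momenta of the $\varphi$-legs and $q$ for those
of the $K$-legs, and $|q|^2=\sum q_i^2$. Kernels with one leg vanish,
since $\mathfrak g$ has no invariant vectors. Equation (\ref{RG}) takes
the form
\begin{equation}\label{RGk}
(\partial_\tau+|q|^2)\,v=r,
\end{equation}
where $r$ is a finite sum of terms of three types:
\begin{itemize}
\item[(i)] two $\varphi$-legs of one kernel are joined by $\dot C_\tau$
(one momentum integration);
\item[(ii)] two kernels are joined by $\dot C_\tau$ (no integration);
\item[(iii)] a monomial of $(K,N)$ or of $H$ with $j$ fields $\BB$ is
joined to $j$ of the $K$-legs of $u\leq j$ kernels ($j-u$ integrations).
\end{itemize}

By the \emph{order} of a kernel we mean its power of $g$ plus its number
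of vertices $H$. There are finitely many kernels of each order. We say
that $v'$ \emph{precedes} $v$ if it has lower order, or the same order
and more $\varphi$-legs. Then $r$ contains only kernels that precede $v$.
This is clear for (i) and (iii). In (ii) one factor can have the order of
$v$ only if the other has order zero. The latter is then the kernel with
legs $KA$, and the former has one more $\varphi$-leg than $v$. All
inductions below follow this ordering.

We now specify the space in which the kernels lie. We regard a kernel as
a smooth $O(n)$-covariant tensor function of momenta in $\mathbb R^n$,
given compatibly for all integers $n\geq4$. It belongs to the space $\KK$
if for some $0<\kappa\leq1$ each of its derivatives is bounded by a
polynomial in $p,q$ times $e^{-\kappa|q|^2}$. The polynomial may depend
on $n$ and on the derivative. A subset of $\KK$ is \emph{bounded} if
$\kappa$ and the polynomials can be chosen independently of its element.

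If the other momenta and the free indices lie in $\mathbb R^{n-1}$, then
integration and contraction in $d$ dimensions are given by
(\cite{Col}, Ch.~4; \cite{E})
\begin{equation}\label{dint}
\int d^dk\,f=\frac{\pi^\gamma}{\Gamma(\gamma)}\int_{\mathbb R^n}
|k_n|^{2\gamma-1}f\,d^nk,\qquad
T_{\mu\mu}=\sum_{\mu<n}T_{\mu\mu}+2\gamma\,T_{nn},
\end{equation}
where $2\gamma=d-n+1$. The tempered distribution
$|k_n|^{2\gamma-1}/\Gamma(\gamma)$ is entire in $d$. Test functions are
Schwartz functions that need only be covariant under the rotations fixing
$\mathbb R^4$. At $d=4$ only their restrictions to momenta in
$\mathbb R^4$ matter.

It follows that \emph{operations (i)--(iii) take bounded subsets of $\KK$
to bounded subsets, holomorphically in $d$}. Indeed, the integration
momenta can be chosen among the momenta of the joined legs, and each of
these carries a Gaussian factor. The momentum of the new $K$-leg in (iii)
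is a sum of at most three of them, so it inherits a Gaussian factor.

For $\re d$ large and negative the kernels do lie in $\KK$. To see this,
perform the Gaussian loop integrations in a diagram. What remains is an
integral, over a bounded region of parameters and times, of
$\Psi^{-d/2-i}\,\Pi\,e^{-\Phi}$. Here $\Psi\geq0$ is the determinant of
the Gaussian, $i$ is an integer, and $\Pi$ is a polynomial in $p,q$ with
bounded coefficients. The quadratic form $\Phi\geq0$ is the minimum of
the Gaussian exponent over the loop momenta, and it has bounded
coefficients too. At every time in $[0,\tau]$ each momentum $q_i$ is
shared among a bounded number of flow lines of its tree. Hence
$\Phi\geq\kappa\tau|q|^2$ for some $\kappa>0$, and for $\re d<-2i$ the
integrand is bounded in $\KK$. This also justifies (\ref{RG}) in that
region.

\section{Effective action and renormalization at one loop}

This section illustrates the result and is not used in its proof. The
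one-loop constants of the massless theory are
\begin{gather*}
Z_g=1-\frac{g^2C_A}{16\pi^2}\frac{11}{3\eps},\qquad
Z_A=1+\frac{g^2C_A}{16\pi^2}\Big(\frac{13}{3}-\xi\Big)\frac1\eps,\\
z=1-\frac{g^2C_A}{16\pi^2}\frac{3+\xi}{2\eps}.
\end{gather*}
The gauge invariant part of (\ref{act}) has the quadratic term
$Z_AS_{lin}(A)+\frac12z^2m^2(A,P^TA)$. For $\xi=1$ the factor $z$ equals
the constant $Z_m$ computed in \cite{S2}, and $m_0=Z_gm$ is the one-loop
mass renormalization obtained there.

Power counting allows one more divergence, proportional to $m^2(A,A)$. It
would be visible in the effective action of a constant field $A$ with
commuting components. Such a field is flat and is a stationary point of
(\ref{flow}). Consider a fluctuation of momentum $k$ in a root space on
which $g[A_\mu,\cdot\,]=ie_\mu$, and put $k'=k+e$. By (\ref{curv}) its
linearized curvature decays as $e^{-tk'^2}$. The quadratic form of the
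action is therefore
\[
(k'^2+m^2)P^T(k')+Q(k)\,k_\mu k_\nu ,
\]
with determinant $(k'^2+m^2)^{d-1}Q(k)(k\cdot k')^2/k'^2$. The ghost
operator is $k\cdot k'$. So each root contributes
\[
\frac12\int\frac{d^dk}{(2\pi)^d}
\Big\{(d-1)\ln(k'^2+m^2)-\ln k'^2+\ln Q(k)\Big\}
\]
to the density of the effective action. A shift of $k$ in the first two
terms shows that this does not depend on $A$. The divergence $m^2(A,A)$
is thus absent at one loop.

\section{Ultraviolet divergences}\label{uv}

We now continue the kernels in $\eps$ and find the form of their poles.
In this section $m$ is a real variable and $P=(p,q,m)$. The kernels are
even in $m$. The bounds defining $\KK$ are understood to include
derivatives in $m$ and to be locally uniform in $m$.

Give $A$, $c$, $\BB$, $m$ the dimension $1$, the field $\psi$ the
dimension $2$, the source $K$ the dimension $3$, and $\alpha$, $t$,
$\tau$ the dimension $-2$. Let $v$ have $E_A$ legs $A$, $E_c$ pairs of
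legs $c,\psi$ and $E_K$ legs $K$. The sum $v_l$ of its diagrams with $l$
momentum integrations is homogeneous:
\begin{equation}\label{hom}
v_l(\tau,P)=\tau^{(l\eps-\omega)/2}\,v_l(1,\sqrt\tau P),\qquad
\omega=4-E_A-3E_c-3E_K .
\end{equation}
The parts $\tilde r_l$ of $\tilde r=e^{\tau|q|^2}r$ obey the same law
with an extra factor $\tau^{-1}$. For $\re\eps$ large the terms with
$l>0$ in (\ref{hom}) vanish as $\tau\to0$. Hence $v$ tends to the
corresponding coefficient $v(0,P)$ of $U-(K,\BB_0)$, which is zero or a
homogeneous polynomial of degree $\omega$.

Let $T_J$ denote Taylor expansion at $P=0$ up to degree $J$, with $T_J=0$
for $J<0$. Let $\pi_{lj}(P)$ be the term of degree $j$ in the Taylor
series of $\tilde r_l(1,P)$. Integrating (\ref{RGk}) we obtain
\begin{equation}\label{cont}
\begin{split}
e^{\tau|q|^2}v(\tau,P)=v(0,P)&+\sum_l\sum_{j\leq J}
\frac{2\,\tau^{(j-\omega+l\eps)/2}}{j-\omega+l\eps}\,\pi_{lj}(P)\\
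&+\int_0^\tau(1-T_J)\,\tilde r(\tau',P)\,d\tau' .
\end{split}
\end{equation}
The terms with $l=0$ and $j\leq\omega$ are absent, because tree diagrams
are smooth at $\tau=0$. By homogeneity and Taylor's formula, for
$\tau'\leq\tau$ the function $(1-T_J)\tilde r_l(\tau',P)$ and each of its
derivatives are bounded by a polynomial in $p,q$ times
\begin{equation}\label{rem}
\tau'^{\,(J-\omega-1+l\re\eps)/2}\;e^{(1-\kappa)\tau'|q|^2}.
\end{equation}
So the integral converges if $J-\omega+1+l\re\eps>0$ for all $l$ that
occur, and after multiplication by $e^{-\tau|q|^2}$ it lies in $\KK$.
Since $J$ is arbitrary, induction shows that \emph{every $v_l$ extends to
a meromorphic function of $\eps\in\mathbb C$ with values in $\KK$}.
Equations (\ref{RGk}) and (\ref{hom}) remain true. If $v$ has no pole at
$\eps=0$, it is bounded in $\KK$ near that point by the maximum
principle.

Suppose now that all kernels preceding $v$ are regular. Then $r$ is
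regular for every $\tau>0$. Take $J=\omega$ in (\ref{cont}). On a small
circle around $\eps=0$ the integrand is $O(\tau'^{-3/4})$ by (\ref{rem}).
It is holomorphic inside the circle, so the same bound holds there, and
the integral is regular. The polar part of $e^{\tau|q|^2}v$ is therefore
a polynomial in $P$ of degree at most $\omega$.

This polynomial does not depend on $\tau$, since
$\partial_\tau(e^{\tau|q|^2}v)=\tilde r$ is regular. On the other hand,
by (\ref{cont}) its term of degree $j$ is $\tau^{(j-\omega)/2}$ times a
polynomial in $\ln\tau$. These two facts force the terms with
$j\neq\omega$ to vanish. Thus \emph{the polar part is a homogeneous
polynomial of degree $\omega$}. It can be cancelled by changing $v(0,P)$,
and this does not affect the preceding kernels.

The kernels with $\omega\geq0$ have legs $AA$, $AAA$, $AAAA$, $c\psi$,
$c\psi A$ or $KA$. Only the first has $\omega\geq2$, so only its polar
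part can contain $m$. Taking rotation invariance and global $G$-invariance
into account, we conclude that all kernels become regular after a
substitution
\begin{equation}\label{ct}
U\to U+U'+\tfrac12\zeta m^2(A,A),\qquad B_0=(z+z')A,\qquad b_0=(1+z'')A .
\end{equation}
Here $U'$ is a local functional of $\varphi$ of dimension four. The
coefficients of $U'$ and the numbers $\zeta$, $z'$, $z''$ are pure poles
and do not depend on $m$. They are $O(g)$, since the theory with $g=0$ is
free.

We call the theory with substitution (\ref{ct}) the \emph{modified}
theory. In Section \ref{ren} we shall show that it coincides with the
original one.

\section{The infrared limit}\label{ir}

In this section $m\geq0$ is fixed and we let $\tau\to\infty$. The
arguments apply to both the original and the modified theory. We assign
weights to the legs by $[c]=[\psi]=\frac32$ and
\[
[A]=[K]=2\quad\mbox{if } m>0,\qquad\qquad [A]=1,\ [K]=3\quad\mbox{if } m=0 .
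\]
The weight $[v]$ of a kernel is the sum of the weights of its legs.

We write $v\prec\tau^a$ if for every $\delta>0$ there is $\eps_0>0$ such
that the functions
\[
\tau^{-a-\delta}\,v(\tau,p/\sqrt\tau,q/\sqrt\tau)
\]
form a bounded subset of $\KK$ when $\tau\geq\tau_0$ and $\eps$ runs over
any compact subset of $\re\eps<\eps_0$ free of poles of the kernels
involved. Here $\tau_0\geq1$ is fixed. After this rescaling a derivative
gives a factor $\tau^{-1/2}$. A momentum integration gives $\tau^{-d/2}$,
which is $\prec\tau^{-2}$.

We first prove that
\begin{equation}\label{b1}
v\prec\tau^{([v]-4)/2}.
\end{equation}
For $m=0$ this is just (\ref{hom}). For $m>0$ we use induction, but the
counting that follows is valid in both cases.

By (\ref{Cdot}), a rescaled line $\dot C_\tau$ joining legs $X$ and $Y$
is $\tau^{1-([X]+[Y])/2}e^{-p^2}$ times a polynomial with bounded
coefficients. For the gauge field with $m>0$ this holds because the
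integral over $\alpha'$ in (\ref{Cdot}) is bounded. Hence the terms (i)
and (ii) are $\prec\tau^{([v]-6)/2}$.

For a term (iii), let $\theta$ be the weight of the monomial, where $\BB$
has weight $[A]=4-[K]$ and a derivative has weight one. The $u$ kernels
and the $j-u$ integrations together subtract $4u+4(j-u)=4j$ from the
total weight, so the term is
\begin{equation}\label{vert}
\prec\tau^{([v]-\theta)/2}.
\end{equation}
For $m>0$ the monomials of $(K,N)$ have $\theta=7,8$ and those of $H$
have $\theta=6,7,8$. For $m=0$ there is no $H$, and $(K,N)$ has
$\theta=6$. In all cases
\begin{equation}\label{br}
r\prec\tau^{([v]-6)/2}.
\end{equation}

The solution of (\ref{RGk}) is
\begin{equation}\label{duh}
v(\tau)=e^{-(\tau-\tau_0)|q|^2}v(\tau_0)
+\int_{\tau_0}^\tau e^{-(\tau-\tau')|q|^2}r(\tau')\,d\tau' .
\end{equation}
In rescaled variables the passage from $\tau'$ to $\tau$ is the map
\begin{equation}\label{map}
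f(p,q)\mapsto e^{-(1-y)|q|^2}f(\sqrt y\,p,\sqrt y\,q),\qquad
y=\tau'/\tau\leq1 .
\end{equation}
It preserves boundedness in $\KK$ uniformly in $y$, since
$1-y+\kappa y\geq\kappa$. Therefore
\begin{equation}\label{step}
r\prec\tau^{a-1}\ \mbox{ and }\ a\geq0\quad\mbox{imply}\quad v\prec\tau^a .
\end{equation}
This proves (\ref{b1}) when $[v]\geq4$.

For $m>0$ the only other kernel has legs $c\psi_\mu$ and weight three. It
is a covariant vector function of one momentum, so it vanishes at $p=0$,
and so does the corresponding $r$. On such functions the map (\ref{map})
gains a factor $\sqrt y$. The first term of (\ref{duh}) is then
$\prec\tau^{-1/2}$, and the second is bounded by a multiple of
\[
\int_{\tau_0}^\tau\tau'^{\,-3/2+\delta}(\tau'/\tau)^{1/2}d\tau'
=O(\tau^{-1/2+\delta}).
\]
This completes the proof of (\ref{b1}).

Next we insert observables $X_i$, by adding $\sum\eta_iX_i$ to the
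exponent in (\ref{V}). Here $\eta_i^2=0$, and $\eta_i$ has the parity of
$X_i$. An observable at flow time $t_i$ is included only for
$\tau\geq t_i$. Kernels that contain at least one $\eta_i$ will be called
\emph{marked}. They do not conserve momentum. For $\tau\geq\max t_i$ the
marked kernels without legs are, up to sign, the connected Green
functions with cutoff $\tau$.

A source $J$ for the elementary fields changes $V_\tau(\varphi,K)$ into
\[
V_\tau(\varphi+C_\tau J,K)-(J,\varphi)-\tfrac12(J,C_\tau J).
\]
An observable at time $t_i$ is included by applying
$1+\eta_iX_i(\delta/\delta K)$ to $e^{-V_\tau}$ at $\tau=t_i$, which is
an operation of type (iii). Between and after these times (\ref{RG})
holds. So at finite $\tau$ the marked kernels lie in $\KK$, and they are
holomorphic wherever the unmarked ones are.

Take $\tau_0\geq\max t_i$. We claim that the marked kernels satisfy
\begin{equation}\label{b2}
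r\prec\tau^{([v]-3)/2},\qquad\mbox{and}\qquad
v\prec\tau^{([v]-1)/2}\ \mbox{ if $v$ has legs.}
\end{equation}
We use induction on the number of marks, and then the previous ordering.
Consider a term of $r$ containing $h\geq1$ marked kernels. Compared with
(\ref{br}), the bounds for these kernels raise the exponent of $\tau$ by
$3h/2$. There are also $h-1$ additional momentum integrations, which
lower it by $2(h-1)$. The net change is $2-h/2\leq3/2$, and this gives
the first estimate. The second follows from (\ref{step}), because every
leg has weight at least one.

For a marked kernel without legs, (\ref{b2}) says that
$\partial_\tau v\prec\tau^{-3/2}$. Hence \emph{the Green functions
converge as $\tau\to\infty$, locally uniformly in a half-plane
$\re\eps<\eps_0$ with the poles removed}. All estimates are multilinear
in finitely many Schwartz seminorms of the test functions, so the limits
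are tempered distributions. In the modified theory there is no pole at
$\eps=0$. Its Green functions are therefore regular, and the limits
$\tau\to\infty$ and $\eps\to0$ commute.

Finally, let $m>0$ and let $\mathcal O_t$ be a local polynomial in
$\BB_t$ at $x=0$, all of whose monomials have weight at least $\theta$.
Take it as the only observable, with $t\geq1$. By (\ref{vert}), at
$\tau=t$ the marked kernels satisfy $v\prec t^{([v]-\theta)/2}$. So the
kernels $t^{(\theta-1)/2}v$ obey the second estimate (\ref{b2}) at
$\tau=t$, uniformly in $t$. The equations for kernels with one mark are
linear. The above induction, started at $\tau_0=t$, thus gives (\ref{b2})
for $t^{(\theta-1)/2}v$ uniformly in $1\leq t\leq\tau$. Integrating the
equation for the kernel without legs from $t$ to $\infty$, we find in the
modified theory at $\eps=0$
\begin{equation}\label{dec}
\langle\mathcal O_t\rangle=O(t^{-\theta/2+\delta}).
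\end{equation}

\section{Renormalization}\label{ren}

It remains to show that $U'$, $z'$, $z''$ and $\zeta$ vanish as power
series in $g$, that is, after summation over the number of vertices $H$.
Their coefficients are polar parts of Taylor coefficients at $P=0$. By
(\ref{Cdot}) they are polynomials in $\xi$, so we may assume $\xi>0$.

The first three are determined at $m=0$. There the Green functions of the
modified theory are regular by Section \ref{ir}. Those of the elementary
fields and of $B_t$ in the original theory are regular by (a) and (b).

Suppose that $U'\neq0$. At the lowest order in $g$ at which it is
nonzero, take a vertex of $U'$ with the largest number of legs. At this
order the connected Green functions with these legs differ in the two
theories by that vertex alone, with free propagators attached. The vertex
is a pure pole. Its leading coefficient stays nonzero in four dimensions,
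since the tensors of rank at most four built from $\delta_{\mu\nu}$ are
independent there, and it stays nonzero for $\psi_\mu=\partial_\mu\bar c$.
The propagators are invertible, so the difference has a pole. This is a
contradiction, and $U'=0$.

In the same way, the lowest nonzero term $z'_*$ of $z'$ would change
$\langle B_tB_t\rangle$ by $2z'_*$ times its free value, in contradiction
with (b). The function $\langle b_tb_t\rangle$ and (a) exclude $z''$.
Thus $z'=z''=0$.

To exclude $\zeta$ we take $m>0$ and prove the Slavnov--Taylor identity
\begin{equation}\label{ST}
\langle\partial A\;\partial A\rangle=Q^{-1}
\end{equation}
in the original theory. We use test functions whose Fourier transforms
vanish near $p=0$. The derivation is the standard one, except that we
must check that the violation caused by the cutoff disappears.

Let $S_\tau$ be action (\ref{act}) with the integral (\ref{W}) stopped at
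$\tau$ and with $Q$ replaced by the smooth function
$Q_\tau=\xi^{-1}+\rho m^2(1-e^{-2\tau p^2})/p^2$. Since $S_g(B_t)$ is
gauge invariant for each $t$, the action $S_\tau$ is invariant under the
BRST transformation
\[
sA_\mu=\partial_\mu c+gz[A_\mu,c],\qquad sc=-\tfrac12gz[c,c],\qquad
s\bar c=\widetilde Z^{-1}Q_\tau\,\partial A .
\]
In terms of $\phi=(A,c,\bar c)$ we have
$S_\tau=\frac12(\phi,M_\tau\phi)+I_\tau$, where
$I_\tau=U+\int_0^\tau H\,dt$. The operator $M_\tau$ equals $p^2$ for the
ghosts and
\[
p^2(P^T+\xi^{-1}P^L)+m^2(1-e^{-2\tau p^2})(P^T+\rho P^L)
\]
for the gauge field. Put $R_\tau=1-M_\tau C_\tau$. This is a smooth
function of $p$, and
$R_\tau=C^{-1}(C-C_\tau)+(C^{-1}-M_\tau)C_\tau$. Use the first expression
for $\tau p^2\leq1$ and the second for $\tau p^2\geq1$. They show that
$R_\tau(p/\sqrt\tau)$ and its derivatives are bounded by a Gaussian times
a fixed power of $\tau$.

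Let $\mathbb E$ be the Gaussian expectation with covariance $C_\tau$.
Wick's theorem gives
\begin{equation}\label{SD}
\mathbb E\Big[\Big(\frac{\delta}{\delta\phi}-M_\tau\phi\Big)Y\Big]
=\mathbb E\Big[R_\tau\frac{\delta Y}{\delta\phi}\Big].
\end{equation}
Take $Y=s\phi\,Xe^{-I_\tau}$ with $X=(f,\bar c)(f',\partial A)$, and sum
over the components of $\phi$ and over positions, with the usual signs
for the ghosts. We have $sS_\tau=0$, and the Jacobian term vanishes
because $f^{aab}=0$. The left side of (\ref{SD}) is therefore
$\langle sX\rangle$ with cutoff $\tau$.

To estimate the right side, add to $U$ sources $\Omega$ for $sA$, $sc$
and $\partial A$, and let each $\Omega$ raise the order by one. The legs
$\Omega$ are never contracted. The meromorphic continuation of Section
\ref{uv} applies with $\Omega$ of dimension two. If we give $\Omega$ the
weight four, then every kernel containing it has $[v]\geq4$, and the
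proofs of (\ref{b1}) and (\ref{b2}) apply as well.

The right side of (\ref{SD}) is obtained from $e^{-V_\tau}$ by joining a
leg $\Omega$ to a leg $\phi$ with the line $R_\tau$ or $R_\tau Q_\tau$.
If these are the two legs of an unmarked kernel, the result vanishes by
conservation of ghost number. Otherwise they belong to one or two marked
kernels, and the momentum of the line is integrated over. This
integration gives $\tau^{-d/2}$. By (\ref{b2}), for $\re d\geq4$ the
remaining factors are bounded by a power $\tau^a$ with $a$ independent of
$d$. So for $\re d$ large, away from the poles, the right side tends to
zero as $\tau\to\infty$. Since $Q_\tau f\to Qf$, we obtain
\[
\langle Q\,\partial A(x)\;\partial A(y)\rangle
=\widetilde Z\,\langle\bar c(x)\;\partial_\mu sA_\mu(y)\rangle .
\]

Now apply (\ref{SD}) to the component $\phi=\bar c$ smeared with $f'$,
taking $Y=(f,\bar c)e^{-I_\tau}$. The right side again contains an
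integration damped by $R_\tau$ and tends to zero. The left side gives
\[
\widetilde Z\,\langle\bar c(x)\;\partial_\mu sA_\mu(y)\rangle=\delta(x-y).
\]
These two identities prove (\ref{ST}) for $\re d$ large. By Section
\ref{ir} the left side of (\ref{ST}) is holomorphic in $\re\eps<\eps_0$
outside a discrete set. Hence (\ref{ST}) holds for all small $\eps\neq0$.

Suppose that $\zeta\neq0$, and let $\zeta_*$ be its lowest term in $g$.
At this order the original theory gives no correction to
$\langle\partial A\,\partial A\rangle$, by (\ref{ST}). The correction in
the modified theory is therefore $-\zeta_*m^2/(p^2Q^2)$. It must be
regular, while $\zeta_*$ is a pure pole. This contradiction shows that
$\zeta=0$.

The modified theory thus coincides with the original one, and (I) is
proved. Statement (III) is estimate (\ref{dec}) for
$\mathcal O_t=b^a_\mu b^a_\mu$, with $\theta=4$, and for
$\mathcal O_t=F^a_{\mu\nu}F^a_{\mu\nu}(B_t)$, with $\theta=6$. The powers
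$t^{-2}$ and $t^{-3}$ are already attained at $g=0$, so they cannot be
improved.

By (\ref{bare}) we have $m/(\mu^{\eps/2}g)=m_0/g_0$. Differentiating at
fixed $g_0$, $m_0$ and putting $\eps=0$ we obtain (II):
\[
\mu\frac{d\ln m}{d\mu}=\frac{\beta(g)}{g}
=-\frac{11}{3}\frac{g^2C_A}{16\pi^2}
-\frac{34}{3}\Big(\frac{g^2C_A}{16\pi^2}\Big)^2-\cdots .
\]
The only coupling of the theory is asymptotically free, and $m(\mu)$
decreases as $(\ln\mu)^{-1/2}$. The five-loop beta function \cite{H}
gives the anomalous dimension of the mass to five loops.

The proof extends to massless Dirac fields in any representation of $G$,
for which (a) and (b) also hold \cite{LW}. One expands the kernels in
antisymmetrized products of Dirac matrices and gives the new legs the
dimension and the weight $\frac32$. Their lines scale like the line
$c\psi$. Their two-leg kernel contains an odd number of Dirac matrices,
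so it vanishes at $p=0$, as required in Section \ref{ir}. The new
divergent kernels have $\omega\leq1$. Their polar parts are thus
independent of $m$ and are excluded together with $U'$.

\vskip 0.5cm

{\large\bf Related work.} The operator $F(D^2)^{-1}F$ was first used in
three dimensions by Jackiw and Pi \cite{JP}. Weighted time integrals of
the squared curvature along the Yang--Mills heat flow were used by Gross
\cite{G}, in the classical theory, as gauge invariant substitutes for
Sobolev norms. Functional (\ref{W}) is the analogous substitute for the
$L^2$ norm. We know of no earlier use of it as a term in a quantum
action.

Equation (\ref{RG}) is a variant of Polchinski's equation \cite{P}, and
an exact renormalization group equation containing the gradient flow was
proposed by Sonoda and Suzuki \cite{SS}. The idea of deducing the
locality of counterterms from their independence of a heat kernel cutoff
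is taken from Costello \cite{Cos}. The inductive infrared bounds follow
the method of Keller and Kopper \cite{KK}.

\end{document}
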